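\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\wH}{\widetilde H}
\newcommand{\QQ}{\mathbb Q}

\title[The D'Adderio--Romero identity by Schur's lemma]
{The D'Adderio--Romero identity for Theta operators, by Schur's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the identity of D'Adderio and Romero that commutes
the translation operator past the generating series of Theta operators. The
only facts about Macdonald polynomials that we use are their eigenvalue
equation and the one-cell Pieri rule. The quotient of the two sides is a
product of five operators. Bracketed one way it commutes with $e_1^\perp$,
and bracketed the other way it commutes with the first Theta operator. This
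forces it to be a scalar, which is then easy to compute.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda$ be the ring of symmetric functions over $\QQ(q,t)$, with its
basis of modified Macdonald polynomials $\wH_\mu$. We use plethystic
notation, with $\Exp[X]=\sum_{n\ge0}h_n[X]$ and $M=(1-q)(1-t)$. A cell $c$
with co-arm $i$ and co-leg $j$ has \emph{weight} $w_c=q^it^j$. Put
$B_\mu=\sum_{c\in\mu}w_c$, and let $\Delta_{e_n}\wH_\mu=e_n[B_\mu]\wH_\mu$.
Define
\[
T_uf=f[X+u],\qquad Pf=\Exp[-zX/M]\,f,\qquad
\Delta_s\wH_\mu=\prod_{c\in\mu}(1-sw_c)\,\wH_\mu .
\]
Thus $T_u=\sum_n u^nh_n^\perp$ and $\Delta_s=\sum_n(-s)^n\Delta_{e_n}$. The
generating series of Theta operators, written $\tilde\Theta(z,v)$ in
\cite{DR}, is
\[
\Theta=\Delta_vP\Delta_v^{-1}.
\]
We work in the ring $\operatorname{End}(\Lambda)[[u,v,z]]$, which acts on
$\Lambda[[u,v,z]]$. The series $T_u$, $P$, $\Delta_v$, $\Delta_{uzv}$ and
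$\Theta$ have constant term $1$, so they are invertible. The following is the
main theorem of \cite{DR}.

\begin{theorem}[D'Adderio--Romero {\cite[Theorem 2.1]{DR}}]\label{main}
\[
\Theta^{-1}\,T_u\,\Theta=\Exp\left[\frac{uz(v-1)}{M}\right]\Delta_{uzv}\,T_u .
\]
\end{theorem}

\subsection*{Previous work}
The only earlier proof I know is the original one. It deduces
Theorem~\ref{main} by a short calculation from two results of Garsia and
Mellit \cite{GM}, in which the difficulty lies. These are the five-term
relation and a second formula, which conjugates $\nabla^{-1}T_u\nabla$ to a
series of Delta operators. In \cite{GM} both rest on a lemma that expresses
every Delta operator as a polynomial of controlled degree in the operators
$D_n$ recalled below. That lemma is in turn derived from two theorems of
Bergeron, Garsia, Sergel Leven and Xin \cite{BGLX} and from Tesler's identity
\cite{GHT}.

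The five-term relation has since been studied in the Ding--Iohara--Miki
algebra \cite{Z}, in skein algebras \cite{Hu}, and for wreath and generalized
Macdonald polynomials \cite{RW,BCS}. The Theta operators have been extended to
the Dyck path algebra \cite{DIIP}.

\subsection*{What is new}
We prove Theorem~\ref{main} in full, directly from the two classical facts (A)
and (B) of Section~\ref{inputs}. Both facts already underlie the earlier
proof. All the intermediate results listed above are bypassed, and the operator
$\nabla$ does not appear. The new observation is the double commutation in
Step~2. It reduces the theorem, up to a scalar, to six conjugation formulas of
two terms each. As a by-product, Section~\ref{complements} proves the
five-term relation in a few lines.

Several ideas are borrowed. The relations of Section~\ref{inputs} are standard
(see \cite{GHT,GM}), and we reprove them. Studying an operator through its
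commutation with $D_0$, $e_1$ and $e_1^\perp$ goes back to \cite{GHT}. Garsia
and Mellit also bracket a product in two ways, in their case to bound degrees.
Checking an identity by conjugating generators is a familiar method for the
quantum dilogarithm; see for example \cite{V}.

\section{The two inputs}\label{inputs}

Let $E$ be multiplication by $e_1/M$, let $F=e_1^\perp=\partial/\partial p_1$,
and let $B=\Delta_{e_1}$, so that $B\wH_\mu=B_\mu\wH_\mu$. Define operators
$D_n$ on $\Lambda$ by
\begin{equation}\label{Ddef}
\sum_{n\in\mathbb Z}x^nD_nf=\Exp[-xX]\,f[X+M/x].
\end{equation}
We use the following two facts.

\begin{enumerate}
\item[(A)] \emph{The eigenvalue equation} \cite[Theorem 1.2]{GHT}:
$D_0=1-MB$. This is the plethystic form of the equation by which Macdonald
constructs his polynomials \cite[VI.4]{Mac}.

\smallskip
\item[(B)] \emph{The one-cell Pieri rule and its adjoint}
\cite[VI, (6.24)]{Mac}: $e_1\wH_\nu$ is a linear combination of the $\wH_\mu$
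with $\mu$ obtained by adding a cell to $\nu$. Likewise $e_1^\perp\wH_\mu$ is a
linear combination, with nonzero coefficients, of the $\wH_\nu$ with $\nu$
obtained by removing a cell from $\mu$. We do not need the values of the
coefficients.
\end{enumerate}

Write $T=T_u$. Replacing $X$ by $X+u$ multiplies $\Exp[-xX]$ by $1-ux$.
Replacing $X$ by $X+M/x$ multiplies $\Exp[-zX/M]$ by $1-z/x$. This gives the
left-hand formulas below, and the right-hand ones are immediate from the
definitions:
\begin{align}
TD_nT^{-1}&=D_n-uD_{n-1}, & TET^{-1}&=E+u/M, \label{Tconj}\\
P^{-1}D_nP&=D_n-zD_{n+1}, & P^{-1}FP&=F-z/M. \label{Pconj}
\end{align}
Since $T=1+uF+\cdots$ and $P=1-zE+\cdots$, the terms linear in $u$ and $z$ give
\begin{equation}\label{lin}
[F,D_n]=-D_{n-1},\qquad [E,D_n]=-D_{n+1}.
\end{equation}
Finally, for $s=v$ or $s=uzv$,
\begin{equation}\label{Dconj}
\Delta_sE\Delta_s^{-1}=E+s[E,B],\qquad
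\Delta_s^{-1}F\Delta_s=F-s[F,B].
\end{equation}
Indeed, by (B), a nonzero matrix entry of $E$ or $F$ in the Macdonald basis
joins two partitions that differ by one cell $c$. In each equation, both sides
multiply that entry by $1-sw_c$.

\section{Proof of Theorem~\ref{main}}

Write $\Delta=\Delta_{uzv}$, and put
\[
G=\Delta_vE\Delta_v^{-1},\qquad K=\frac{1-vD_0}{M}=\frac{1-v}{M}+vB ,
\]
where the last equality is (A). Clearly $T$ commutes with $F$, $\Theta$
commutes with $G$, and every $\Delta_s$ commutes with $K$.

\subsection*{Step 1. Six conjugations}
We claim that
\begin{align}
TGT^{-1}&=G+uK, & \Theta^{-1}F\Theta&=F-zK, \label{a}\\
TKT^{-1}&=K+u[F,K], & \Theta^{-1}K\Theta&=K+z[G,K], \label{b}\\
\Delta^{-1}F\Delta&=F-uz[F,K], & \Delta G\Delta^{-1}&=G+uz[G,K]. \label{c}
\end{align}
By \eqref{Dconj}, (A) and \eqref{lin},
\begin{equation}\label{G}
G=E+\frac vM D_1,\qquad \Delta_v^{-1}F\Delta_v=F-\frac vM D_{-1}.
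\end{equation}
By \eqref{Tconj}, the map $Y\mapsto TYT^{-1}$ adds $uK$ to the first of these
operators. By \eqref{Pconj}, the map $Y\mapsto P^{-1}YP$ adds $-zK$ to the
second. Conjugating the latter statement by $\Delta_v$ completes \eqref{a}.

Next, \eqref{Tconj}--\eqref{lin} with $n=0$ give $TKT^{-1}=K+u[F,K]$ and
$P^{-1}KP=K+z[E,K]$. Conjugating the latter by $\Delta_v$ completes \eqref{b}.

Last, $K-vB$ is a scalar, so \eqref{Dconj} with $s=uzv$ gives
$\Delta^{-1}F\Delta=F-uz[F,K]$ and $\Delta E\Delta^{-1}=E+uz[E,K]$.
Conjugating the latter by $\Delta_v$ completes \eqref{c}.

\subsection*{Step 2. One product, bracketed in two ways}
By \eqref{b} and \eqref{c},
\begin{align*}
T(F-zK)T^{-1}&=F-zK-uz[F,K]=\Delta^{-1}(F-zK)\Delta,\\
\Theta^{-1}(G+uK)\Theta&=G+uK+uz[G,K]=\Delta(G+uK)\Delta^{-1}.
\end{align*}
In view of \eqref{a}, these equations say that $\Delta T$ commutes with
$\Theta^{-1}F\Theta$, and that $\Theta\Delta$ commutes with $TGT^{-1}$. Now
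consider
\[
Z=T^{-1}\cdot\bigl(\Theta\,\Delta T\,\Theta^{-1}\bigr)
 =\bigl(T^{-1}\,\Theta\Delta\,T\bigr)\cdot\Theta^{-1}.
\]
In the first expression both factors commute with $F$. In the second both
factors commute with $G$. So $Z$ commutes with $F$ and with $G$.

\subsection*{Step 3. Schur's lemma}
The coefficient of $u$ in \eqref{a} gives $[F,G]=K$. Hence $Z$ commutes with
$K$, and so with $B$, since $v$ is not a zero divisor. As $B$ and $F$ do not
involve $u,v,z$, every coefficient $Y\in\operatorname{End}(\Lambda)$ of the
series $Z$ commutes with both of them.

The eigenvalues $B_\mu$ are distinct, so $Y\wH_\mu=y_\mu\wH_\mu$ for some
scalars $y_\mu$. By (B), the equation $YF=FY$ forces $y_\mu=y_\nu$ whenever
$\mu$ and $\nu$ differ by one cell. So all the $y_\mu$ are equal. Thus $Z$ is a
scalar series, and it equals $1$ at $u=0$. Writing
$Z^{-1}=\phi(u)\in\QQ(q,t)[[u,v,z]]$, we obtain
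\begin{equation}\label{upto}
T\,\Theta=\phi(u)\,\Theta\,\Delta\,T,\qquad \phi(0)=1.
\end{equation}

\subsection*{Step 4. The scalar}
Let $g=\Theta1=\Delta_vP1\in\Lambda[[v,z]]$. Applying \eqref{upto} to $1$ gives
$g[X+u]=\phi(u)g[X]$. Since $g$ does not involve $u$, we may replace $u$ here
by $qu$, $tu$ or $qtu$. As $M=1-q-t+qt$, it follows that
\begin{equation}\label{shift}
g[X+Mu]=\frac{\phi(u)\,\phi(qtu)}{\phi(qu)\,\phi(tu)}\;g[X].
\end{equation}

On the other hand, \eqref{Pconj} gives $D_0P1=P(D_0-zD_1)1=(1+ze_1)P1$. Apply
$\Delta_v$, which commutes with $D_0$, and use \eqref{G}:
\[
D_0\,g=(1+zMG)\,g=(1+ze_1+zvD_1)\,g .
\]
Evaluate this plethystically at $X=-u$. There $\Exp[-xX]$ becomes $1/(1-ux)$,
so \eqref{Ddef} gives $(D_nf)[-u]=u^nf[Mu-u]$ for all $n\ge0$ and
$f\in\Lambda$. Hence
\[
(1-uzv)\,g[Mu-u]=(1-uz)\,g[-u].
\]
The series $g[-u]$ has constant term $1$, so comparison with \eqref{shift} at
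$X=-u$ yields
\[
\frac{\phi(u)\,\phi(qtu)}{\phi(qu)\,\phi(tu)}=\frac{1-uz}{1-uzv}.
\]
Write $\log\phi(u)=\sum_{n\ge1}a_nu^n$. Taking logarithms gives
$(1-q^n)(1-t^n)\,a_n=z^n(v^n-1)/n$. That is, $\phi(u)=\Exp[uz(v-1)/M]$, and
\eqref{upto} is Theorem~\ref{main}. \qed

\section{Complements}\label{complements}

Nothing in this section is needed for the proof above.

\subsection*{A check on the scalar}
Step 4 shrinks to two lines if one quotes Macdonald's evaluation formula
$\wH_\mu[1-v]=\prod_{c\in\mu}(1-vw_c)$ \cite[VI, (6.17)]{Mac}. That formula
implies $(\Delta_vf)[u]=f[u(1-v)]$ for all $f$. Setting $X=0$ in
$g[X+u]=\phi(u)g[X]$ then gives $\phi(u)=(\Delta_vP1)[u]=\Exp[uz(v-1)/M]$.

\subsection*{Specializing $v$}
In the Macdonald basis, the coefficient of $u^jz^k$ on either side of
Theorem~\ref{main} has entries that are rational in $v$. So the identity also
holds over $\QQ(q,t,v)$. There is no pole at $v=1$: since $P^{\pm1}$ does not
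lower degrees, any factor $(1-v)^{-1}$ coming from $\Delta_v^{-1}$ in
$\Theta^{\pm1}$ is cancelled by $\Delta_v$. At $v=1$ we have
$\Theta=\sum_k(-z)^k\Theta_{e_k}$, where the $\Theta_{e_k}$ are the usual Theta
operators. As in \cite{DR}, the theorem then reads
\[
h_j^\perp\Theta_{e_k}
=\sum_{r=0}^j\Theta_{e_{k-j+r}}\Delta_{e_{j-r}}h_r^\perp .
\]

\subsection*{The five-term relation}
The same method proves the relation on which the original proof was built. Let
$\nabla\wH_\mu=\prod_{c\in\mu}(-w_c)\,\wH_\mu$.

\begin{proposition}[Garsia--Mellit \cite{GM}]
$\nabla^{-1}T_{uv}\nabla=\Delta_v^{-1}T_u\Delta_vT_u^{-1}$.
\end{proposition}

\begin{proof}
By (A), \eqref{Tconj} and \eqref{lin}, we have $T_uBT_u^{-1}=B+u[F,B]$. By (B),
comparing matrix entries gives $[F,B]=-\nabla^{-1}F\nabla$. So $S=\nabla T_u$
satisfies $SBS^{-1}=B-uF$. Also, by \eqref{Dconj},
\[
T_{uv}(B-uF)T_{uv}^{-1}=B-uF+uv[F,B]=\Delta_v^{-1}(B-uF)\Delta_v .
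\]
Hence $R=S^{-1}\Delta_vT_{uv}S$ commutes with $B$, so it is diagonal in the
Macdonald basis. Its coefficient of $u^j$ lowers degrees by $j$, and therefore
vanishes for $j>0$. Thus $R=R|_{u=0}=\Delta_v$. Since $\nabla$ commutes with
$\Delta_v$, this is the stated identity.
\end{proof}

\end{document}
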